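\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Definable Countable Enumerations without Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glazer and Meadows showed that if we consistently extend $KP$, with Choice and Full Set Induction, by sentences of bounded quantifier complexity, then some model of the result defines a surjection from its $\omega$ onto its universe without parameters. We give a short proof. The model is the limit of those finite sequences of sets that are least in a single lexicographic ordering, and one substitution argument shows that it recognizes its own enumeration. We also prove the two principal consequences: such a theory is not tight if it has the stable definable ground property, and $KP$ is neither tight nor solid.
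\end{abstract}

\maketitle
\tableofcontents

The theories $PA$ and $ZF$ have many models, but they keep a trace of the categoricity of their second order counterparts: two extensions of either theory are bi-interpretable only if they coincide \cite{Visser,Enayat16}. This property, tightness, is easily lost when the axioms are weakened. It fails for Zermelo set theory and for $ZFC$ without Powerset \cite{FH}, for fragments of class theory and second order arithmetic \cite{FW}, and for the $\Pi_n$ consequences of $ZF$ \cite{EL}.

Glazer and Meadows \cite{GM} have shown that retaining Full Set Induction is not enough to restore it. They prove that $KP$ is not tight, and they give a general theorem that also covers theories with large cardinals and forcing axioms. That theorem rests on their central result, the Definable Countable Enumeration Lemma, which provides models that can see that they are countable. For theories compatible with $V=L$, such a model can be found as a Skolem hull.\footnote{See \cite[Section 2]{GM}. Related hulls appear in the corrigendum to \cite{EL}. Engler and Zayton \cite{EZ} use definably enumerable models of fragments of $ZF+V=L$ to obtain rigid theories.} In general there are no definable Skolem functions. The only earlier proof of the general case that we know is the one in \cite[Section 4]{GM}, which follows a branch through a purpose-built tableau system.

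Our goal is to give a simpler proof. We keep three ideas of Glazer and Meadows: to build a term model while minimizing ranks lexicographically, to arrange that the construction gives the same result when repeated inside that model, and to recover arbitrary sets from ordinal codes. Most of their work goes into the second of these. They secure it with special tableau rules that write assertions of minimality into the branch. They must then bound the complexity of those assertions, maintain their satisfiability, and compare two branches rule by rule.

We shall see that minimality never has to be asserted. Truth values and ranks can be placed in one lexicographic ordering of finite sequences, and the model read off from the least sequences. If the model contained a sequence that improved on an initial segment of its own enumeration, that sequence would consist of elements which also occur in the enumeration. The same improvement could then be made in a long finite approximation, which is impossible. This argument needs no proof system, no second term model and no bound on the complexity of minimality.\footnote{Minimizing ordinals and digits in one interleaved sequence is the leftmost branch device from the Novikov--Kond\^o uniformization theorem; see \cite[Section 4E]{Moschovakis}. The provision of witnesses is Henkin's. An older relative of the lemma is Paris's theorem that each consistent extension of $ZF$ has a model whose ordinals are all definable \cite{Paris,Enayat05}.}

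Section \ref{sec:background} fixes our terminology. In Section \ref{sec:tight} we state the enumeration lemma and deduce the general non-tightness theorem from it. Section \ref{sec:enum}, which relies only on Section \ref{sec:background}, contains the new proof of the lemma. Section \ref{sec:app} obtains the result for $KP$ as a special case.

\section{Background definitions}\label{sec:background}

We begin with the two target properties. Definitions and interpretations are parameter-free unless we say otherwise, and an interpretation may render identity as a congruence.

\begin{defn}[\cite{Enayat16}]
A theory $T$ is \emph{tight} if bi-interpretable extensions of $T$, in its own language, always have the same theorems. It is \emph{solid} if the following holds, with parameters allowed throughout. Whenever $\M_0,\M_1,\M_2$ are models of $T$, each interpreting the next, and $\M_0$ defines an isomorphism from itself to $\M_2$, it also defines one from itself to $\M_1$.
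\end{defn}

Solid theories are tight \cite{Enayat16}. Since bi-interpretable structures have bi-interpretable complete theories, we may refute tightness by exhibiting two bi-interpretable models that disagree on a sentence.

As in \cite{GM}, $KP$ includes Infinity and \emph{Full Set Induction}: every nonempty class definable with parameters has an $\in$-minimal member. The theory $KPC$ adds that every set injects into an ordinal. In $KP$ we can use induction on $\omega$ for any formula. We can also define class functions on $\omega$ by recursion along any definable rule, since induction supplies their finite initial segments as sets.

A formula is $\Sigma_k$ if it consists of at most $k$ alternating blocks of quantifiers, the first existential and possibly empty, followed by a $\Delta_0$ formula. We do not distinguish logically equivalent formulae when measuring complexity. A set of sentences is \emph{quantifier bounded} if, for some $k$, they are all $\Sigma_k$. For example, the axioms of $KPC$ other than Set Induction are all $\Sigma_4$.

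The usual partial truth predicates let us handle such a set using finitely many formulae. For a standard number $n$, we write $\varphi(n)$ for the sentence saying that $\varphi$ holds of the set reached from $\emptyset$ by $n$ applications of $x\mapsto x\cup\{x\}$. For a fixed $\varphi$, these sentences form a quantifier bounded set.

\begin{fact}\label{fact:truth}
For each $k\geq1$ there are a formula $\Tr_k(x)$ and a single theorem $\sigma_k$ of $KP$ such that, for every $\Sigma_k$ sentence $\psi$,
\[
\sigma_k\vdash\psi\leftrightarrow\Tr_k(\ulcorner\psi\urcorner).
\]
\end{fact}

This is L\'evy's construction \cite{Levy}; see \cite[Chapters III and V]{Barwise} for satisfaction in $KP$. One prefixes the satisfaction relation for $\Delta_0$ formulae with $k$ alternating quantifiers over finite assignments. The sentence $\sigma_k$ conjoins Tarski's clauses with the finitely many facts about arithmetic and assignments needed to unwind them along a standard formula. We take it to include Extensionality, Empty Set, Pairing and Union, so that numerals denote uniquely.

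\section{Theories with stable grounds are not tight}\label{sec:tight}

We now state the two results of \cite[Section 3]{GM} that we are going to prove. The first is the enumeration lemma.

\begin{lem}[Definable Countable Enumeration Lemma]\label{lem:enum}
Let $S$ be a quantifier bounded set of sentences, possibly involving finitely many new constant symbols. If $KPC+S$ is consistent, then it has a model in which a parameter-free $\in$-formula $\theta(n,x)$ defines a surjection from $\omega$ onto the universe.
\end{lem}

The second concerns theories whose models are generic extensions of a recognizable ground. Our posets have a top element $1$. We call a poset \emph{nontrivial} if it is atomless below some condition, meaning that every extension of that condition has two incompatible extensions.

\begin{defn}[\cite{GM}]\label{def:stable}
A theory $T$ has the \emph{stable definable ground property} if there are a formula $\nu(x)$, defining over $T$ an inner model $\mathsf N$ of $KPC$, and a term $\PP$ defined within $\mathsf N$, for which $T$ proves:
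\begin{enumerate}
\item $\PP\in\mathsf N$ is a nontrivial poset;
\item $(1\Vdash_{\PP}\psi)^{\mathsf N}$, for each $\psi\in T$;
\item $V=\mathsf N[g]$ for some $g$ that is $\PP$-generic over $\mathsf N$; and
\item $(1\Vdash_{\PP}\forall x(\nu(x)\leftrightarrow x\in\check V))^{\mathsf N}$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:template}
Let $U$ be quantifier bounded. If $T=KPC+U$ is consistent and has the stable definable ground property, then $T$ is not tight.
\end{thm}

For the rest of this section we assume Lemma \ref{lem:enum}. The plan, as in \cite{FW,GM}, is to define two generic filters over one ground. We define the second by diagonalizing against the first, which removes the need for product forcing. Fact \ref{fact:truth} will spare us any calculation of the complexity of forcing.

\subsection{Definable generic extensions}

Let us first record what we need from the elementary theory of forcing. Let $W\models KP$ and let $\PP\in W$ be a poset. We use the syntactic forcing relation of \cite[Chapter IV]{Kunen}, with $\neg,\wedge,\exists$ primitive. Forcing for $\in$ and $=$ is defined by a $\Sigma$-recursion and so is $\Delta_1$ over $KP$.\footnote{Mathias \cite{Mathias} develops set forcing over a still weaker theory.} As usual, $p\Vdash\tau\in\check V$ means that densely many $q\leq p$ force $\tau=\check x$ for some $x$.

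Given a filter $G\subseteq\PP$, let $W[G]$ consist of the classes $[\tau]$ of names in $W$, where $[\pi]=[\tau]$ or $[\pi]\in[\tau]$ holds just when a member of $G$ forces the corresponding statement. We interpret $\check V$ as $\{[\check x]:x\in W\}$.

Let $\Psi$ be a finite set of formulae that is closed under subformulae and contains $x=y$, $x\in y$ and $x\in\check V$. Call $G$ \emph{$\Psi$-generic} if it meets every dense set in $W$ and, for all choices of names, the dense classes of those $q$ such that:
\begin{enumerate}
\item[(i)] $q$ decides $\varphi(\bar\tau)$, where $\varphi\in\Psi$;
\item[(ii)] $q\Vdash\neg\exists y\,\varphi(\bar\tau,y)$, or $q\Vdash\varphi(\bar\tau,\pi)$ for some $\pi$, where $\exists y\,\varphi\in\Psi$;
\item[(iii)] $q\Vdash\tau\notin\check V$, or $q\Vdash\tau=\check x$ for some $x$;
\item[(iv)] $q\Vdash\tau'\notin\tau$, or $q\leq r$ and $q\Vdash\tau'=\pi$ for some $\langle\pi,r\rangle\in\tau$.
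\end{enumerate}
Because $\Psi$ is finite, all these classes form one family $\langle D_z:z\in W\rangle$ that is definable from $\PP$.

\begin{fact}[Forcing theorem]\label{fact:forcing}
Suppose that $G$ is $\Psi$-generic over $W$.
\begin{enumerate}
\item For $\varphi\in\Psi$, we have $W[G]\models\varphi([\bar\tau])$ iff some $p\in G$ forces $\varphi(\bar\tau)$.
\item The members of $[\tau]$ are the $[\pi]$ such that $\langle\pi,r\rangle\in\tau$ for some $r\in G$.
\item The map $x\mapsto[\check x]$ is an isomorphism from $W$ onto the transitive class $\check V$, and the image of $G$ is a set in $W[G]$.
\end{enumerate}
\end{fact}

The textbook proof applies even if $W$ is ill-founded. Part (1) is an external induction on $\varphi$ using (i)--(iii), and (2) comes from (iv). Part (3) uses (2), the name $\{\langle\check p,p\rangle:p\in\PP\}$, and the fact, proved by induction inside $W$, that no condition forces $\check x=\check y$ when $x\neq y$.

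We call $G$ \emph{fully generic} if it is $\Psi$-generic for every $\Psi$. If $W$ is countable, each condition lies in such a filter. Thus $1$ forces exactly the statements that hold in all fully generic extensions.

Next we check that a definable generic yields a bi-interpretation, provided that the ground can be recovered. The argument is that of \cite[Section 2]{GM}.

\begin{lem}\label{lem:biint}
Suppose that $\PP$ and $G$ are definable over $W\models KP$ and that $G$ is $\Psi$-generic. Suppose also that $W[G]$ satisfies the axioms of $KP$ other than Set Induction, and that an $\in$-formula defines $\check V$ in $W[G]$. Then $W[G]$ satisfies Full Set Induction and is bi-interpretable with $W$.
\end{lem}

\begin{proof}
Since $G$ is definable, $W$ interprets $W[G]$. Given a nonempty class definable with parameters over $W[G]$, we may therefore choose in $W$ a name of least rank for one of its members. That member is $\in$-minimal in the class by Fact \ref{fact:forcing}(2). Hence $W[G]\models KP$.

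In the other direction, $W[G]$ interprets $W$ as $\check V$. The map $x\mapsto[\check x]$ is definable over $W$, and it is the isomorphism required for the round trip starting at $W$.

For the other round trip, identify $W$ with $\check V$. Then $G$ is a set in $W[G]$, defined there by relativizing its definition to $\check V$. By $\Sigma$-recursion, $W[G]$ defines
\[
\val_G(\tau)=\{\val_G(\pi):\exists r\in G\ \langle\pi,r\rangle\in\tau\}.
\]
We have $\val_G(\tau)=[\tau]$ by Fact \ref{fact:forcing}(2) and induction on the rank of $\tau$. This induction takes place in $W$, which can express the equation because it interprets $W[G]$. So $\val_G$ induces a definable isomorphism from the copy of $W[G]$ built over $\check V$ onto $W[G]$ itself.
\end{proof}

\subsection{Two extensions of one ground}

It is convenient to prove the theorem in a semantic form, which we shall use again for $KP$.

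\begin{prop}\label{prop:semantic}
Let $T=KPC+U$, where $U$ is quantifier bounded. Let $N$ be a countable model of $KPC$, let $\PP\in N$ be a nontrivial poset definable over $N$, and let $\nu(x)$ be an $\in$-formula. Suppose that in every fully generic $\PP$-extension of $N$, the theory $T$ holds and $\nu$ defines $\check V$. Then $T$ is not tight.
\end{prop}

\begin{proof}
Choose $k$ so that the axioms of $T$ other than Set Induction are $\Sigma_k$, and let $I$ be the set of codes of their $\Sigma_k$ forms. Let $\chi$ be $\sigma_k\wedge\forall x(\nu(x)\leftrightarrow x\in\check V)$. Reading $\PP$ as its definition, we see that $N$ satisfies
\[
\PP\text{ is a nontrivial poset},\qquad 1\Vdash\chi,\qquad 1\Vdash\Tr_k(\check n)\quad(n\in I).
\]
These are two sentences together with numerical instances of one formula, so they form a quantifier bounded set. By Lemma \ref{lem:enum}, they hold in some $W\models KPC$ with a definable surjection $e:\omega^W\to W$.

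Take $\Psi$ as above, containing $\chi$ and $\Tr_k$. If $G$ is $\Psi$-generic over $W$, then $W[G]$ satisfies $\chi$ and each $\Tr_k(n)$ with $n\in I$. By Fact \ref{fact:truth}, it satisfies the axioms of $T$ other than Set Induction. If $G$ is also definable, Lemma \ref{lem:biint} shows that $W[G]$ is a model of $T$ that is bi-interpretable with $W$. It therefore suffices to find two definable $\Psi$-generics whose extensions disagree on a sentence.

Work in $W$, and let $p_0$ be the condition of least $e$-index below which $\PP$ is atomless. Given a definable family $\langle D_z:z\in W\rangle$ of dense classes, let $p_{n+1}$ be the extension of $p_n$ in $D_{e(n)}$ with least $e$-index. The $p_n$ generate a definable filter meeting every $D_z$. Let $G_0$ be a $\Psi$-generic obtained in this way. It is not a set of $W$. For if it were, our choice of $p_0$ would make $\PP\setminus G_0$ a dense set of $W$, and $G_0$ would miss it.

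For each name $\tau$, let
\[
E_\tau=\{p:\exists q\in G_0\ (p\Vdash\check q\notin\tau)\ \text{ or }\ \exists q\in\PP\setminus G_0\ (p\Vdash\check q\in\tau)\}.
\]
If some $p$ had no extension in $E_\tau$, then $G_0=\{q\in\PP:p\Vdash\check q\in\tau\}$ would be a set by $\Delta_1$-Separation. So the $E_\tau$ form a definable family of dense classes, and we may define a $\Psi$-generic $G_1$ that meets all of them too. Then no $[\tau]$ in $W[G_1]$ has exactly the members $[\check q]$ for $q\in G_0$.

Finally, let $\gamma$ define $G_0$ over $W$, and let $\gamma^\nu$ be its relativization to $\nu$. The sentence ``$\{x:\nu(x)\wedge\gamma^\nu(x)\}$ is a set'' is true in $W[G_0]$ and false in $W[G_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:template}]
Let $N$ be the ground defined by $\nu$ in a countable model of $T$. By Fact \ref{fact:forcing}, clauses (1), (2) and (4) of Definition \ref{def:stable} give the hypotheses of Proposition \ref{prop:semantic}.
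\end{proof}

\section{The Definable Countable Enumeration Lemma}\label{sec:enum}

We turn to the proof of Lemma \ref{lem:enum}, beginning with an outline. We compare finite sequences of sets by the tests that they pass and by the ranks of their entries. The least sequences agree with one another on the tests, so they determine a structure $\M$ with elements $c_0,c_1,\dots$. We show that $\M$ regards each $\langle c_0,\dots,c_{n-1}\rangle$ as one of its own least sequences. It can therefore define its own diagram and the ranks of the $c_i$. With Choice, this is enough to enumerate all of its sets.

\subsection{Optimal sequences}

Fix $k\geq4$. Let $\Phi$ be a finite set of $\in$-formulae, written with $\neg,\wedge,\exists$ and closed under subformulae, that contains $\sigma_k$, $\Tr_k(x)$ and
\[
x=y,\quad x\in y,\quad x=\emptyset,\quad y=x\cup\{x\},\quad\langle x,y\rangle\in z,\quad\rk(x)<\rk(y).
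\]
Throughout this subsection we work in $KP$.

A \emph{test} is an expression $\varphi(v_{i_1},\dots,v_{i_r})$, or $\varphi(v_{\bar\imath})$ for short, obtained by assigning indices from $\omega$ to the free variables of some $\varphi\in\Phi$. We code tests by natural numbers. A finite sequence $a$, whose length exceeds these indices, \emph{passes} the test if $\varphi(a_{i_1},\dots,a_{i_r})$ holds. Since $\Phi$ is finite, ``$a$ passes $t$'' is expressed by one formula, with a disjunct for each member of $\Phi$.

Fix a primitive recursive list $t_0,t_1,\dots$ of all the tests, with repetitions allowed, such that:
\begin{enumerate}
\item[(T1)] the indices in $t_n$ are at most $n$; and
\item[(T2)] for each test $\exists y\,\varphi(v_{\bar\imath},y)$, there is some $n$ greater than all of $\bar\imath$ such that $t_n$ is $\varphi(v_{\bar\imath},v_n)$.
\end{enumerate}
To obtain one, temporarily allow a symbol $*$ as a further index. List the resulting expressions in order of their largest numerical index, starting with those that have none. Each of these groups is finite and nonempty, so the numerical indices in the $n$th expression are below $n$. Now replace $*$ in that expression by $n$.

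\begin{defn}
The \emph{profile} of a sequence $a=\langle a_0,\dots,a_{n-1}\rangle$ is the sequence of ordinals
\[
\langle\varepsilon_0,\rk(a_0),\ \varepsilon_1,\rk(a_1),\ \dots,\ \varepsilon_{n-1},\rk(a_{n-1})\rangle,
\]
where $\varepsilon_m$ is $0$ if $a$ passes $t_m$ and is $1$ otherwise. We call $a$ \emph{optimal} if no sequence of the same length has a lexicographically smaller profile.
\end{defn}

There may be many optimal sequences of a given length, and we make no attempt to choose among them. It is only their profiles that need to fit together.

\begin{lem}\label{lem:optimal}
There are optimal sequences of every finite length, and every initial segment of an optimal sequence is optimal.
\end{lem}

\begin{proof}
Fix a length $n$. By induction on $l\leq2n$, some sequence of length $n$ lexicographically minimizes the first $l$ entries of the profile. Each step just takes the least member of a nonempty class of ordinals.

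For the second claim, (T1) shows that the first $2m$ entries of the profile of $a$ form the profile of $a\res m$. If some $b$ of length $m$ had a smaller profile than $a\res m$, then $b$ followed by the rest of $a$ would have a smaller profile than $a$.
\end{proof}

It follows that all optimal sequences of length greater than $n$ agree on whether they pass $t_n$, and on the rank of their $n$th entry. Say that $t_n$ is \emph{accepted} if they pass it, and let $\rho(n)$ be that rank. Both notions are definable without parameters. Given finitely many tests, every sufficiently long optimal sequence passes exactly those among them that are accepted.

Since passing a test lowers the profile, optimal sequences provide their own witnesses.

\begin{lem}\label{lem:witness}
If $\exists y\,\varphi(v_{\bar\imath},y)$ is accepted, then so is $\varphi(v_{\bar\imath},v_n)$ for some $n$.
\end{lem}

\begin{proof}
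Take $n$ from (T2), and an optimal $a$ of length greater than $n$ such that $\exists y\,\varphi(a_{\bar\imath},y)$. If $a$ failed $t_n$, we could replace $a_n$ by a witness $y$. This would leave the first $2n$ entries of the profile unchanged and lower $\varepsilon_n$ from $1$ to $0$, contrary to optimality.
\end{proof}

\subsection{Building the model}

Now fix any $\V\models KPC$. Natural numbers, finiteness, acceptance and $\rho$ are understood in the sense of $\V$ unless we say otherwise. We do not assume that $\V$ is an $\omega$-model. For $i,j\in\omega$, put
\[
i\approx j\iff v_i=v_j\text{ is accepted},\qquad\quad i\mathrel{E}j\iff v_i\in v_j\text{ is accepted}.
\]
Each instance of the identity axioms involves finitely many tests, and so can be checked on a single optimal sequence. Hence $\approx$ is an equivalence relation and a congruence for $E$. Let $\M=\langle\omega,E\rangle/{\approx}$, and let $c_i$ be the class of $i$. Note that $\V$ interprets $\M$.

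\begin{lem}\label{lem:los}
For $\varphi\in\Phi$, we have $\M\models\varphi(c_{\bar\imath})$ iff $\varphi(v_{\bar\imath})$ is accepted.
\end{lem}

\begin{proof}
We use external induction on $\varphi$. The atomic cases hold by definition. For $\neg$ and $\wedge$, evaluate the two or three tests involved on one long optimal sequence. If $\varphi(v_{\bar\imath},v_j)$ is accepted for some $j$, then a long optimal sequence shows that $\exists y\,\varphi(v_{\bar\imath},y)$ is accepted. Lemma \ref{lem:witness} gives the converse, and this completes the case of $\exists$.
\end{proof}

This gives $\M$ the theory that we want.

\begin{lem}\label{lem:theory}
The models $\M$ and $\V$ satisfy the same $\Sigma_k$ sentences. Every nonempty subclass of $\M$ that is definable with parameters over $\V$ has an $\in^{\M}$-minimal member. In particular, $\M\models KPC$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:los}, $\M\models\sigma_k$. Given a standard $n$, let $c_{i_0},\dots,c_{i_n}$ be the numbers $0,\dots,n$ of $\M$. The tests $v_{i_0}=\emptyset$ and $v_{i_{m+1}}=v_{i_m}\cup\{v_{i_m}\}$, for $m<n$, are then accepted. So $a_{i_n}=n$ for all sufficiently long optimal $a$. By Lemma \ref{lem:los} again, $\M\models\Tr_k(n)$ iff $\V\models\Tr_k(n)$. Fact \ref{fact:truth} now gives the first claim.

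If $i\mathrel{E}j$, then $a_i\in a_j$ for long optimal $a$, and so $\rho(i)<\rho(j)$. For the second claim it is thus enough to choose $c_i$ in the given class with $\rho(i)$ least. This yields Full Set Induction in $\M$, and the other axioms of $KPC$ are $\Sigma_k$.
\end{proof}

We also need to know that the two models agree about finiteness. This is Dedekind's familiar argument.

\begin{lem}\label{lem:finite}
The model $\V$ defines an isomorphism from its natural numbers onto those of $\M$, respecting the primitive recursive operations. Under this identification, the finite sequences of $\M$ are exactly the $\langle c_{j_0},\dots,c_{j_{n-1}}\rangle$ for which $\langle j_0,\dots,j_{n-1}\rangle$ is a finite sequence of numbers in $\V$.
\end{lem}

\begin{proof}
Represent elements of $\M$ by their least indices. By recursion in $\V$, define a map from $\omega$ to $\omega^{\M}$ that respects zero and successor. Induction in $\V$ shows that it is injective and respects order and each primitive recursive operation. If it were not onto, Lemma \ref{lem:theory} would give a least number of $\M$ outside its range, and this could be neither zero nor a successor.

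Both directions of the claim about sequences follow by induction on $n$ in $\V$, since each model can append an entry to a sequence or delete its last entry.
\end{proof}

In particular, $\M$ and $\V$ have the same tests and list them in the same order.

\subsection{Idempotence}

Since $\M\models KP$, it has its own optimal sequences, its own accepted tests and its own function $\rho^{\M}$. The next lemma identifies them, and it is the heart of the proof.

\begin{lem}\label{lem:key}
For every $n$, the model $\M$ regards $\langle c_0,\dots,c_{n-1}\rangle$ as optimal. Consequently, $\M$ accepts a test $\varphi(v_{\bar\imath})$ iff $\M\models\varphi(c_{\bar\imath})$, and $\rho^{\M}(i)=\rk^{\M}(c_i)$ for every $i$.
\end{lem}

\begin{proof}
Suppose that $\M$ has a sequence of length $n$ with a smaller profile. By Lemma \ref{lem:finite}, it has the form $\langle c_{j_0},\dots,c_{j_{n-1}}\rangle$, with $\langle j_0,\dots,j_{n-1}\rangle$ in $\V$. The comparison between the two profiles is determined by the truth values in $\M$, with each $v_i$ read as $c_i$, of the following tests for $m<n$:
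\begin{itemize}
\item $t_m$, and the result of replacing each index $i$ in $t_m$ by $j_i$;
\item $\rk(v_m)<\rk(v_{j_m})$ and $\rk(v_{j_m})<\rk(v_m)$.
\end{itemize}
These $4n$ tests form a finite set in $\V$. By Lemma \ref{lem:los}, a sufficiently long optimal sequence $a$ of $\V$ gives all of them the same truth values as they have in $\M$. Hence, in $\V$,
\[
\langle a_{j_0},\dots,a_{j_{n-1}}\rangle\quad\text{has a smaller profile than}\quad\langle a_0,\dots,a_{n-1}\rangle.
\]
But the latter sequence is optimal by Lemma \ref{lem:optimal}, a contradiction.

The remaining claims follow because $\M$ can compute acceptance and $\rho^{\M}$ from any of its sufficiently long optimal sequences.
\end{proof}

\subsection{Main proof}

All that is left is to pass from ranks to arbitrary sets. This is where Choice is needed.

\begin{lem}\label{lem:decode}
A parameter-free $\in$-formula $\theta$, depending only on $k$, defines in $\M$ a surjection from $\omega$ onto the universe.
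\end{lem}

\begin{proof}
Inside $\M$, define the classes
\[
R_n=\{\langle\rho(i),\rho(j)\rangle:\text{the test }\langle v_i,v_j\rangle\in v_n\text{ is accepted}\}\qquad(n\in\omega).
\]
This definition is uniform in $n$ and uses no parameters. By Lemma \ref{lem:key}, $R_n$ consists of the pairs $\langle\rk(x),\rk(y)\rangle$ with $\langle x,y\rangle\in c_n$, as computed in $\M$. An ordinal is its own rank, so $R_n=c_n$ whenever $c_n$ is a set of pairs of ordinals. Thus every such set in $\M$ is among the $R_n$.

Continue to work in $\M$. Say that $R$ \emph{codes} $x$ if there is an injection $f$ from $\trcl(\{x\})$ into an ordinal such that
\[
R=\{\langle f(u),f(w)\rangle:u\in w\in\trcl(\{x\})\}.
\]
By Choice and $\Delta_0$-Separation, every $x$ is coded by a set of pairs of ordinals, and hence by some $R_n$.

Moreover, $R$ codes at most one set. If $R$ is empty, it codes only $\emptyset$. Otherwise, suppose that $f$ and $f'$ witness that it codes $x$ and $x'$. Both have the field of $R$ as their range, so $f'^{-1}\circ f$ is an $\in$-isomorphism from $\trcl(\{x\})$ to $\trcl(\{x'\})$. By Set Induction it is the identity. Then $x=x'$, since each is the unique element of greatest rank in this transitive set.

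We may therefore let $\theta(n,x)$ say that $n\in\omega$, and that either $R_n$ codes $x$, or $R_n$ codes nothing and $x=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:enum}]
Choose $k\geq4$ so that the sentences of $S$ are $\Sigma_k$, and build $\M$ from the $\in$-reduct $\V$ of a model of $KPC+S$. If there are no new constants, then $\M$ is the required model by Lemmas \ref{lem:theory} and \ref{lem:decode}.

Suppose that $S$ involves constants $\bar d$. For each finite $S_0(\bar d)\subseteq S$, the sentence $\exists\bar x\bigwedge S_0(\bar x)$ is $\Sigma_k$ and true in $\V$. It is therefore true in $\M$, so some expansion of $\M$ satisfies $S_0$. By compactness, $KPC+S$ is consistent with the single sentence saying that $\theta$ defines a surjection from $\omega$ onto the universe.
\end{proof}

\section{Applications}\label{sec:app}

Glazer and Meadows treat $KP$ separately, by forcing over $L_{\omega_1^{CK}}$ and over models of its basic theory. We can instead apply Proposition \ref{prop:semantic} to an ordinary countable transitive model.

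\begin{thm}[\cite{GM}]
Neither $KP$ nor $KPC$ is tight or solid.
\end{thm}

\begin{proof}
Let $N=L_\alpha$ be the transitive collapse of a countable elementary submodel of $L_{\omega_1}$. It satisfies $KPC$ together with full Separation and Collection. Let $\PP$ be Cohen forcing, and let $\nu(x)$ be $x\in L$.

The usual verification of the axioms in a generic extension \cite[Chapter IV]{Kunen} needs Powerset only to obtain Powerset, since Collection in the ground gathers the required names for witnesses. Hence each fully generic extension of $N$ is, up to isomorphism, a transitive model of $KPC$ of height $\alpha$. In it, $\nu$ defines $L_\alpha=N$.

By Proposition \ref{prop:semantic}, $KPC$ has distinct bi-interpretable extensions, and these also extend $KP$. So neither theory is tight, and hence neither is solid.
\end{proof}

The further results of \cite[Section 6]{GM}, on large cardinals, forcing axioms and the Ground Axiom, also draw on ground model definability over weak theories, which we have not revisited. Wherever those arguments invoke the enumeration lemma or the general non-tightness theorem, Lemma \ref{lem:enum} and Theorem \ref{thm:template} can be used as they stand.

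\end{document}
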